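\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left<{#1}\right>}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\bwt}[1]{\beta\wt{#1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\LL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\numberwithin{equation}{section}

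\begin{document}

\title{A direct construction of convex integrals of molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aliaga, Perneck\'a and Smith that an element of a Lipschitz-free space $\mathcal{F}(M)$ is a convex integral of molecules whenever it is majorisable on annuli. The representing measure comes from a single application of the Hahn-Banach theorem, which also bounds its marginals. No optimal transport theory and no structure theory of $\mathcal{F}(M)$ is needed. The same bounds characterise the elements that are majorisable or induced by Radon measures. As consequences we recover that, for uniformly discrete $M$, all elements of $\mathcal{F}(M)$ are convex series of molecules and all extreme points of its unit ball are molecules.
\end{abstract}

\subjclass[2020]{Primary 46B20; Secondary 46E15, 49Q22.}
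\keywords{Lipschitz-free space, de Leeuw representation, convex integral of molecules, majorisable functional, extreme point}

\maketitle

\section{Introduction}

This note concerns integral representations in Lipschitz-free spaces. Let $(M,d)$ be a complete metric space with at least two points and a base point $0$. Let $\Lip_0(M)$ be the Banach space of Lipschitz functions $f:M\to\RR$ with $f(0)=0$, normed by the Lipschitz constant. The evaluations $\delta(x):f\mapsto f(x)$ span a subspace of $\Lip_0(M)^*$ whose closure is the \emph{Lipschitz-free space} $\lipfree{M}$, and $\lipfree{M}^*=\Lip_0(M)$. The \emph{molecules} are the unit vectors
$$
m_{xy}=\frac{\delta(x)-\delta(y)}{d(x,y)},\qquad (x,y)\in\wt{M}:=\set{(x,y)\in M\times M \,:\, x\neq y}.
$$

By a \emph{representation} of $m\in\lipfree{M}$ we mean a finite positive Radon measure $\mu$ on $\wt{M}$ such that
$$
\duality{m,f}=\int_{\wt{M}}\Phi f\,d\mu \quad\text{for all } f\in\Lip_0(M),\qquad\text{where}\quad \Phi f(x,y)=\frac{f(x)-f(y)}{d(x,y)}
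$$
is the transform of de Leeuw \cite{deLeeuw}. Equivalently, $m=\int m_{xy}\,d\mu(x,y)$. This forces $\norm{\mu}\geq\norm{m}$, and $\mu$ is \emph{optimal} if equality holds. An element with an optimal representation is called a \emph{convex integral of molecules}, and a \emph{convex series of molecules} if that representation can be taken discrete.

Convex integrals were introduced by Aliaga, Perneck\'a and Smith \cite{APS1}. Their main existence theorem \cite[Theorem 3.3]{APS1} says that $m$ is a convex integral of molecules if it is \emph{majorisable on annuli}. Roughly, this means that $m$ is a difference of positive elements on each annulus around $0$. The theorem also characterises, by an integrability condition on $\mu$, the elements that admit such a decomposition globally. Our purpose is to give a simpler proof.

The proof in \cite{APS1} first treats elements induced by Radon measures, using Kantorovich duality. It then cuts $m$ off to annuli, represents the pieces by measures on $M$ using \cite{AP_measures}, and takes a weak$^*$ cluster point of their optimal representations on the Stone-\v{C}ech compactification $\bwt{M}$. It remains to show that no mass has escaped to infinity, to points with a coordinate in $\beta M\setminus M$, to the diagonal, or to the fibre over $(0,0)$. These cases are treated separately, the first using the methods of \cite{Aliaga} and the last using a theorem on derivations from \cite{AP_measures}.

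There are three related later developments. The characterisations of majorisable and measure-induced elements were extended to $\Lip_0(M)^*$ in \cite{APS2}, by means of a Kantorovich-Rubinstein theorem for normal spaces. Bubenik and Elchesen \cite{BE} obtained optimal plans and duality for possibly infinite measures with finite first moment, when closed balls are compact. Smith's Choquet theory \cite{Smith} was used in \cite{APS3} to show that all elements of $\lipfree{M}$ are convex integrals of molecules if $\lipfree{M}$ has the Radon-Nikod\'ym property. We use none of these results.

Our argument rests on testing $m$ only against the lattice $\LL$ of Lipschitz functions that vanish outside some annulus. This has two advantages. First, the usual inf-convolution argument for Kantorovich-Rubinstein duality stays inside $\LL$. So the Hahn-Banach theorem applies to $m$ itself, although $m$ may have infinite mass and infinite first moment, and no approximation of $m$ is needed. Second, mass at infinity or over $(0,0)$ is invisible to $\LL$. We can discard it without estimating it, because $\LL$ already determines $m$.

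The individual devices are classical. The construction of measures with given marginals by the Hahn-Banach theorem goes back at least to Strassen \cite{Strassen}, and the closest model for Proposition \ref{pr:hb} is the proof of Monge-Kantorovich duality by Edwards \cite{Edwards}. Lemma \ref{lm:parts} is the Riesz-Kantorovich formula \cite[Theorem 1.18]{AB}. The use of finite sets and completeness in Proposition \ref{pr:concentration} follows Ulam's proof of tightness. A similar use of completeness, taken from Weaver's work, appears in \cite{APS1}.

The note is organised as follows. After fixing notation, we construct the optimal representation in Section \ref{sec:construction} (Theorem \ref{th:main}). In Section \ref{sec:majorisable} we read off the full statements of \cite[Theorems 3.3 and 3.1]{APS1} (Theorems \ref{th:majorisable} and \ref{th:radon}) and their consequences for convex series. Section \ref{sec:extreme} contains the application to extreme points.

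\subsection{Notation and preliminaries on Lipschitz-free spaces}

We need only the following basic facts, for which see \cite{Weaver}. Finite linear combinations of evaluations are dense in $\lipfree{M}$. Hence $\duality{m,f_k}\to\duality{m,f}$ for all $m\in\lipfree{M}$ whenever a bounded sequence $(f_k)$ in $\Lip_0(M)$ converges pointwise to $f$. Every $m\in\lipfree{M}$ has a discrete representation, not necessarily optimal (see e.g. \cite[Lemma 2.1]{AP_rmi}); we use this only in Corollary \ref{cr:discrete}.

Radon measures are finite. On a metric space they are concentrated on separable sets, so a continuous $\lipfree{M}$-valued map with integrable norm is Bochner integrable. The space $\wt{M}$ is open in $M\times M$, hence completely metrisable, hence a $G_\delta$ subset of $\bwt{M}$. Continuous functions on $\wt{M}$ that are bounded, or take values in $[0,\infty]$, are identified with their continuous extensions to $\bwt{M}$. The coordinate maps $\wt{M}\to M$ are denoted by $\pp_1$ and $\pp_2$.

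Write $\rho(x)=d(x,0)$ and, for $k\in\NN$,
$$
A_k=\set{x\in M \,:\, \tfrac1k<\rho(x)<k},\qquad w_k=\max\set{0,\min\set{\rho-\tfrac1k,\,k-\rho}} .
$$
Let $\LL$ be the vector lattice of Lipschitz functions that vanish outside some $A_k$, and let $\LL^+$ be its positive cone. Functions in $\LL$ are bounded and belong to $\Lip_0(M)$. The functions $w_k\in\LL^+$ are $1$-Lipschitz, increase pointwise to $\rho$, and satisfy
\begin{equation}\label{eq:w}
w_{k+1}\geq\frac{1}{k(k+1)}\quad\text{on } A_k .
\end{equation}
For $u,v\in\LL$ and $(x,y)\in\wt{M}$ we put
$$
\Psi_{u,v}(x,y)=\frac{u(x)+v(y)}{d(x,y)} .
$$

An element $p\in\lipfree{M}$ is \emph{positive} if $\duality{p,f}\geq0$ whenever $f\geq0$. A difference of two positive elements is \emph{majorisable}. Let $\Pi_n=\theta_n\circ\rho$, where the continuous function $\theta_n$ equals $1$ on $[2^{-n},2^n]$, vanishes outside $(2^{-n-1},2^{n+1})$, and is affine on the two remaining intervals. As in \cite{APS1}, $m\in\lipfree{M}$ is \emph{majorisable on annuli} if, for each $n\in\NN$, the functional $f\mapsto\duality{m,\Pi_nf}$ is a majorisable element of $\lipfree{M}$. Since $\Pi_k=1$ on $A_k$, there are then positive $p_k,q_k\in\lipfree{M}$, $k\in\NN$, such that
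\begin{equation}\label{eq:local}
\duality{m,f}=\duality{p_k-q_k,f}\quad\text{for all $f\in\LL$ vanishing outside $A_k$.}
\end{equation}
If $m=p-q$ with $p,q$ positive, then \eqref{eq:local} holds with $p_k=p$ and $q_k=q$.

\section{de Leeuw representations with controlled marginals}
\label{sec:construction}

Throughout this section we fix $m\in\lipfree{M}$ and positive elements $p_k,q_k$ satisfying \eqref{eq:local} for all $k$. We will prove the following.

\begin{theorem}\label{th:main}
The element $m$ has an optimal representation $\mu$ such that
\begin{equation}\label{eq:marginals}
\int_{\wt{M}}\frac{u(x)+v(y)}{d(x,y)}\,d\mu(x,y)\leq\duality{p_k,u}+\duality{q_k,v}
\end{equation}
whenever $k\in\NN$ and $u,v\in\LL^+$ vanish outside $A_k$.
\end{theorem}

We begin by splitting $m$ into two positive parts. They are defined only on $\LL$ and need not be bounded.

\begin{lemma}\label{lm:parts}
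There are positive linear functionals $m^+,m^-$ on $\LL$ such that $m=m^+-m^-$ on $\LL$, and
$$
m^+(u)\leq\duality{p_k,u},\qquad m^-(u)\leq\duality{q_k,u}
$$
for all $u\in\LL^+$ vanishing outside $A_k$.
\end{lemma}

\begin{proof}
For $u\in\LL^+$ put $m^\pm(u)=\sup\set{\pm\duality{m,f} : f\in\LL,\ 0\leq f\leq u}$. These numbers are non-negative, and \eqref{eq:local} gives the stated bounds. The substitution $f\mapsto u-f$ shows that $m^+(u)-m^-(u)=\duality{m,u}$. Any $f\in\LL$ with $0\leq f\leq u_1+u_2$ is the sum of $\min\set{f,u_1}\leq u_1$ and $(f-u_1)^+\leq u_2$. So $m^\pm$ are additive on $\LL^+$. They are also positively homogeneous, hence extend linearly to $\LL$.
\end{proof}

The next step produces a measure on $\bwt{M}$.

\begin{proposition}\label{pr:hb}
There is a positive Radon measure $\nu$ on $\bwt{M}$ with $\norm{\nu}\leq\norm{m}$ such that
$$
\int\Phi f\,d\nu=\duality{m,f}\quad(f\in\LL),\qquad\int\Psi_{u,v}\,d\nu\leq m^+(u)+m^-(v)\quad(u,v\in\LL^+).
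$$
\end{proposition}

\begin{proof}
Say that $(u,v,c)\in\LL\times\LL\times[0,\infty)$ \emph{dominates} $\psi\in C(\bwt{M})$ if $u+v\geq0$ on $M$ and $\psi\leq\Psi_{u,v}+c$ on $\wt{M}$. Define
$$
P(\psi)=\inf\set{m^+(u)+m^-(v)+c\norm{m} \,:\, (u,v,c)\text{ dominates }\psi}.
$$

We first check that $P(0)\geq0$. If $(u,v,c)$ dominates $0$, then $u(x)+v(y)+c\,d(x,y)\geq0$ for all $x,y\in M$. Hence the $c$-Lipschitz function
$$
g(x)=\inf_{y\in M}\set{v(y)+c\,d(x,y)}
$$
satisfies $-u\leq g\leq v$. In particular $g\in\LL$, and so
$$
m^+(u)+m^-(v)\geq-m^+(g)+m^-(g)=-\duality{m,g}\geq-c\norm{m},
$$
as required.

If $(u,v,c)$ dominates $\psi$, then $(u,v,c+\norm{\psi}_\infty)$ dominates $0$. Also $(0,0,\norm{\psi}_\infty)$ dominates $\psi$. Thus $\abs{P(\psi)}\leq\norm{m}\norm{\psi}_\infty$. Dominating triples can be added and multiplied by positive scalars, so $P$ is sublinear. By the Hahn-Banach and Riesz theorems, there is a signed Radon measure $\nu$ on $\bwt{M}$ with $\norm{\nu}\leq\norm{m}$ and $\int\psi\,d\nu\leq P(\psi)$ for all $\psi\in C(\bwt{M})$.

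The triple $(0,0,0)$ dominates every $\psi\leq0$, so $\nu$ is positive. For $f\in\LL$, the triple $(f,-f,0)$ dominates $\Phi f$. So $\int\Phi f\,d\nu\leq\duality{m,f}$, and replacing $f$ by $-f$ gives equality. Finally, for $u,v\in\LL^+$, the triple $(u,v,0)$ dominates $\min\set{\Psi_{u,v},j}$ for every $j\in\NN$, and monotone convergence gives the last inequality.
\end{proof}

We now show that functions in $\LL$ do not detect the part of $\nu$ outside $\wt{M}$.

\begin{proposition}\label{pr:concentration}
For every $f\in\LL$, we have $\Phi f=0$ $\nu$-almost everywhere on $\bwt{M}\setminus\wt{M}$.
\end{proposition}

\begin{proof}
For each $k$, choose a finite set $S_k\subset M$ containing $0$ such that $p_k+q_k$ lies within $2^{-k}$ of the span of $\delta(S_k)$. The $1$-Lipschitz function $d(\cdot,S_k)$ annihilates that span. So $u_k=\min\set{w_k,d(\cdot,S_k)}\in\LL^+$ satisfies
$$
\int\Psi_{u_k,u_k}\,d\nu\leq\duality{p_k+q_k,u_k}\leq\duality{p_k+q_k,d(\cdot,S_k)}\leq2^{-k}.
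$$
Thus $\sum_k\Psi_{u_k,u_k}$ is $\nu$-integrable, as is each $\Psi_{w_k,w_k}$. Consequently, $\nu$-almost every $\zeta\in\bwt{M}$ satisfies
\begin{equation}\label{eq:good}
\lim_{k\to\infty}\Psi_{u_k,u_k}(\zeta)=0\qquad\text{and}\qquad\Psi_{w_k,w_k}(\zeta)<\infty\quad\text{for all }k .
\end{equation}
It suffices to prove the following.

\begin{claim}
If $\zeta$ satisfies \eqref{eq:good} and $\Phi f(\zeta)\neq0$, then $\zeta\in\wt{M}$.
\end{claim}

Let $(x_i,y_i)$ be a net in $\wt{M}$ converging to $\zeta$, and let $D=\lim_id(x_i,y_i)\in[0,\infty]$. As $f$ is bounded and $\Phi f(\zeta)\neq0$, we have $D<\infty$. Choose $n$ so that $f$ vanishes outside $A_n$. Eventually $f(x_i)\neq f(y_i)$, so at least one of $x_i,y_i$ lies in $A_n$. This has two consequences. By \eqref{eq:w} and the finiteness of $\Psi_{w_{n+1},w_{n+1}}(\zeta)$, we have $D>0$. Also, both $x_i$ and $y_i$ eventually lie in the ball $\set{\rho\leq R}$, where $R=n+D+1$.

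For $k\geq2R$ we have $w_k\geq\rho-\frac1k\geq d(\cdot,S_k)-\frac1k$ on that ball, so $d(\cdot,S_k)\leq u_k+\frac1k$ there. Therefore
$$
\lim_id(x_i,S_k)\leq D\,\Psi_{u_k,u_k}(\zeta)+\frac1k ,
$$
and the right-hand side tends to $0$ as $k\to\infty$. The limit $\lim_id(x_i,s)$ exists for each $s\in M$, because the net converges in $\bwt{M}$. As $S_k$ is finite, the left-hand side equals $\min_{s\in S_k}\lim_id(x_i,s)$. So the net $(x_i)$ is eventually contained in balls of arbitrarily small radius. By completeness it converges to some $x\in M$. Likewise $(y_i)$ converges to some $y\in M$. Since $d(x,y)=D>0$, we conclude that $\zeta=(x,y)\in\wt{M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mu$ be the restriction of $\nu$ to $\wt{M}$. By Lemma \ref{lm:parts} and Propositions \ref{pr:hb} and \ref{pr:concentration}, we have $\norm{\mu}\leq\norm{m}$, inequality \eqref{eq:marginals} holds, and $\duality{m,f}=\int_{\wt{M}}\Phi f\,d\mu$ for all $f\in\LL$.

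Now let $f\in\Lip_0(M)$ be $1$-Lipschitz, so that $\abs{f}\leq\rho$. The functions $f_k=\max\set{-w_k,\min\set{f,w_k}}$ belong to $\LL$, are $1$-Lipschitz, and converge pointwise to $f$. By dominated convergence,
$$
\duality{m,f}=\lim_k\duality{m,f_k}=\lim_k\int_{\wt{M}}\Phi f_k\,d\mu=\int_{\wt{M}}\Phi f\,d\mu .
$$
So $\mu$ represents $m$, and it is optimal because $\norm{\mu}\leq\norm{m}$.
\end{proof}

\section{Convex integrals, majorisability and measures}
\label{sec:majorisable}

The finiteness conditions of \cite{APS1} follow from \eqref{eq:marginals}. The next statement is \cite[Theorem 3.3]{APS1}, with a converse added in part (a).

\begin{theorem}\label{th:majorisable}
Let $m\in\lipfree{M}$.
\begin{enumerate}[label={\upshape{(\alph*)}}]
\item $m$ is majorisable on annuli if and only if it is a convex integral of molecules with an optimal representation $\mu$ such that
\begin{equation}\label{eq:annuli}
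\int_{\wt{M}}\frac{\mathbf{1}_{A_k}(x)+\mathbf{1}_{A_k}(y)}{d(x,y)}\,d\mu(x,y)<\infty\quad\text{for all }k\in\NN .
\end{equation}
\item $m$ is majorisable if and only if it is a convex integral of molecules with an optimal representation $\mu$ such that
\begin{equation}\label{eq:moment}
\int_{\wt{M}}\frac{\rho(x)}{d(x,y)}\,d\mu(x,y)<\infty .
\end{equation}
\end{enumerate}
The ``if'' implications hold even when the representation $\mu$ is not optimal.
\end{theorem}

\begin{proof}
(a) If $m$ is majorisable on annuli, take $\mu$ from Theorem \ref{th:main}. Then \eqref{eq:annuli} follows from \eqref{eq:w} and \eqref{eq:marginals} with $u=v=w_{k+1}$. Conversely, if a representation $\mu$ satisfies \eqref{eq:annuli}, then the Bochner integrals
$$
\int_{\wt{M}}\frac{\Pi_n(x)\,\delta(x)}{d(x,y)}\,d\mu(x,y)\qquad\text{and}\qquad\int_{\wt{M}}\frac{\Pi_n(y)\,\delta(y)}{d(x,y)}\,d\mu(x,y)
$$
exist. They are positive elements of $\lipfree{M}$ whose difference is $f\mapsto\duality{m,\Pi_nf}$.

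(b) If $m=p-q$ with $p,q$ positive, apply Theorem \ref{th:main} with $p_k=p$ and $q_k=q$. Then $\int\Psi_{w_k,0}\,d\mu\leq\duality{p,w_k}\leq\norm{p}$, and monotone convergence gives \eqref{eq:moment}. Conversely, suppose that a representation $\mu$ satisfies \eqref{eq:moment}. As $\rho(y)\leq\rho(x)+d(x,y)$, the function $\rho(y)/d(x,y)$ is $\mu$-integrable too. So the two Bochner integrals above exist with $1$ in place of $\Pi_n$, and their difference is $m$.
\end{proof}

A signed Radon measure $\lambda$ on $M$ \emph{induces} $m$ if every $f\in\Lip_0(M)$ is $\abs{\lambda}$-integrable and $\duality{m,f}=\int f\,d\lambda$. By adding a point mass at $0$, we can always arrange that $\lambda(M)=0$. The following result, \cite[Theorem 3.1]{APS1}, is the starting point of the original proof. Here it is another consequence of Theorem \ref{th:main}.

\begin{theorem}\label{th:radon}
An element $m\in\lipfree{M}$ is induced by a Radon measure if and only if it has an optimal representation $\mu$ that satisfies \eqref{eq:moment} and
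\begin{equation}\label{eq:finite}
\int_{\wt{M}}\frac{1}{d(x,y)}\,d\mu(x,y)<\infty .
\end{equation}
If $\lambda$ induces $m$ and $\lambda(M)=0$, then $\mu$ can be chosen so that also $(\pp_1)_\sharp\mu\ll\lambda^+$ and $(\pp_2)_\sharp\mu\ll\lambda^-$. In particular, these marginals are mutually singular.
\end{theorem}

\begin{proof}
Given such a $\mu$, let $\pi$ be the measure with density $1/d$ with respect to $\mu$. It is Radon, both its marginals integrate $\rho$, and their difference induces $m$.

Conversely, let $\lambda$ induce $m$, with $\lambda(M)=0$. To control the marginals at $0$ as well, we move the base point. Let $M'=M\cup\set{*}$, where $*$ is a new base point and $d(x,*)=1+\rho(x)$ for $x\in M$. Extend functions on $M$ by the value $0$ at $*$. In $\lipfree{M'}$, put
$$
p=\int_M\delta(x)\,d\lambda^+(x),\qquad q=\int_M\delta(x)\,d\lambda^-(x),\qquad m'=p-q .
$$
Since $\lambda(M)=0$, we have $\duality{m',f}=\duality{m,f|_M-f(0)}$ for $f\in\Lip_0(M')$, so $\norm{m'}\leq\norm{m}$. Let $\mu$ be the representation of $m'$ given by Theorem \ref{th:main} with $p_k=p$ and $q_k=q$.

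Choose a $1$-Lipschitz $h\in\Lip_0(M)$ with $\duality{m,h}=\norm{m}$. Then $\abs{\Phi h}\leq1$, with strict inequality on pairs that involve $*$, while
$$
\int\Phi h\,d\mu=\norm{m}\geq\norm{m'}=\norm{\mu}.
$$
So $\mu$ is concentrated on $\wt{M}$, and it is an optimal representation of $m$.

Define $\pi$ from $\mu$ as before. For compact $K\subset M$, apply \eqref{eq:marginals} on $M'$ with $v=0$ and $u=(1-j\,d(\cdot,K))^+$, and let $j\to\infty$. This gives $\pi(\pp_1^{-1}(K))\leq\lambda^+(K)$. By inner regularity of $\mu$, it follows that $(\pp_1)_\sharp\pi\leq\lambda^+$. Similarly $(\pp_2)_\sharp\pi\leq\lambda^-$. These inequalities yield \eqref{eq:moment}, \eqref{eq:finite} and the absolute continuity of the marginals.
\end{proof}

\subsection{Consequences for convex series of molecules}

The space $M$ is \emph{uniformly discrete} if $d$ is bounded away from $0$ on $\wt{M}$. It is \emph{radially discrete} if there is $\alpha>0$ with $d(x,y)\geq\alpha\rho(x)$ on $\wt{M}$.

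\begin{corollary}[{\cite[Corollaries 3.6 and 3.7]{APS1}}]\label{cr:discrete}
If $M$ is uniformly discrete or radially discrete, then every $m\in\lipfree{M}$ is majorisable on annuli and is a convex series of molecules.
\end{corollary}

\begin{proof}
In both cases the integrands in \eqref{eq:annuli} are bounded, so any representation of $m$ satisfies \eqref{eq:annuli}. By Theorem \ref{th:majorisable}(a), $m$ is majorisable on annuli and therefore has an optimal representation $\mu$. All points of $M$ other than $0$ are isolated, so separable subsets of $\wt{M}$ are countable. Hence $\mu$ is discrete.
\end{proof}

\section{Applications to extremal structure}
\label{sec:extreme}

For completeness, we include the application to extreme points given in \cite{APS1}. The proof is a variant of the localisation argument in \cite[Theorem 6.1]{APS1}. The conclusion is now known for all extreme points and all complete $M$ \cite{APS3}, by deeper methods.

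\begin{corollary}[{\cite[Corollary 6.3]{APS1}}]
An extreme point $m$ of the unit ball of $\lipfree{M}$ that is majorisable on annuli is a molecule. In particular, every extreme point is a molecule if $M$ is uniformly discrete or radially discrete.
\end{corollary}

\begin{proof}
By Theorem \ref{th:main}, $m=\int m_{xy}\,d\mu(x,y)$ for a Radon probability measure $\mu$ on $\wt{M}$. If $E\subset\wt{M}$ is Borel and $0<\mu(E)<1$, then $m$ is a proper convex combination of the averages of $m_{xy}$ over $E$ and over its complement. Both averages lie in the unit ball, so
$$
m=\frac{1}{\mu(E)}\int_Em_{xy}\,d\mu(x,y).
$$
This also holds when $\mu(E)=1$. Let $E$ run through balls shrinking to a point $(a,b)\in\wt{M}$ of the support of $\mu$. Since $(x,y)\mapsto m_{xy}$ is norm continuous, we obtain $m=m_{ab}$. The last statement follows from Corollary \ref{cr:discrete}.
\end{proof}

\end{document}
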